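\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Sp}{\mathbb{S}^{d-1}_{+}}
\newcommand{\Rad}{\mathcal{R}}

\begin{document}
\title[An elementary proof of microlocal accuracy]{An elementary proof of microlocal accuracy in thermoacoustic tomography with reduced data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eller, Hoskins and Kunyansky showed that a thermoacoustic source can be recovered, modulo a smooth function, from data on a part of a convex surface. Their method is to solve an exterior Dirichlet problem and take the Radon transform of the solution.

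We give a short proof of their theorem, in every dimension $d\geq2$ and for sources of any Sobolev order. It uses no wave front sets, no theorem on propagation of singularities, and no Fourier integral operators. The wave generated by the missing data is expanded in spherical waves with explicit amplitudes, and the Radon transform of each such wave is a one-dimensional convolution with a smooth factor.
\end{abstract}

\maketitle

\section{Introduction}

In thermo- and photoacoustic tomography one seeks the initial state of an acoustic wave from its values on a surface. When the speed of sound equals $1$, the pressure $u$ solves
\begin{equation}\label{E:wave}
\Box u\equiv u_{tt}-\Delta u=0\quad\text{in }(0,\infty)\times\R^{d},\qquad
u(0,\cdot)=f,\quad u_{t}(0,\cdot)=0 .
\end{equation}
We work in the geometry of \cite{EHK}. Let $d\geq2$, and let $\Omega$ be an open convex subset of the unit ball $B(0,1)$ with smooth boundary. The source $f$ belongs to $H^{s}(\R^{d})$ for some $s\in\R$ and is supported in a compact set $\Omega_{0}\subset\Omega\cap\{x_{d}\geq0\}$. Let $g$ be the trace of $u$ on $(0,\infty)\times\partial\Omega$. For a fixed $\delta>0$, the detectors cover only
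\[
\Gamma=\{z\in\partial\Omega\;:\;z_{d}\geq-2\delta\}.
\]

\begin{problem}\label{P:reduced}
Recover $f$ from the restriction of $g$ to $(0,\infty)\times\Gamma$.
\end{problem}

Uniqueness and stability for problems of this kind were studied in \cite{SU}. The formulas of \cite{DK} recover the Radon projections of $f$ exactly, provided that $\Omega_{0}$ is far enough from $\partial\Omega\setminus\Gamma$. Without that restriction, Eller, Hoskins and Kunyansky \cite{EHK} found a non-iterative procedure that solves Problem~\ref{P:reduced} up to a $C^{\infty}$ error. A different algorithm with the same accuracy, based on time reversal and allowing a variable speed, was later given in \cite{EK}.

The only proof of the theorem of \cite{EHK} known to us is the original one, which follows the wave front set of $f$ through every stage of the procedure. It uses a microlocal trace lemma, propagation of singularities in free space and in the exterior boundary value problem (see \cite{Ta} for this theory), the wave front relation of the Radon transform, and the inversion of elliptic Fourier integral operators.

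The proof below needs none of these. It rests on the formula for the fundamental solution of the wave equation and on the energy method. We regard $f$ as a superposition of point sources $y$. A convex surface is a graph in polar coordinates centered at $y$, so the wave generated by the missing data can be computed globally, to any order of smoothness, by integrating along rays from $y$. Its amplitudes vanish on the rays that exit through the well observed part of the surface. Polar coordinates in a hyperplane orthogonal to such a ray then show that the Radon transform is smooth.

The expansion we use is Hadamard's \cite{Ha}, \cite[Section 17.4]{H3}, with the transport equations started on $\partial\Omega$ instead of at the source. Starting them on a boundary is a classical device of geometrical acoustics \cite{Fr}. The reconstruction procedure, the theorem, and the observation that the poorly observed rays point downward are all due to \cite{EHK}. Our contribution is only the shorter argument.

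Section~\ref{S:procedure} recalls the procedure, and Section~\ref{S:expansion} constructs the expansion. In Section~\ref{S:Radon} we deduce Theorem~\ref{T:main} and Proposition~\ref{T:final}, which contain the main results of \cite{EHK} (Theorem~8 and Proposition~9 of its arXiv version).

\section{The reconstruction procedure}\label{S:procedure}

\subsection{Complete data}

The Radon transform
\[
[\Rad v](\omega,p)=\int_{x\cdot\omega=p}v(x)\,dS(x),\qquad(\omega,p)\in\Sd\times\R,
\]
extends by continuity to compactly supported distributions. So does the inversion formula $v=\Rad^{-1}\Rad v$ \cite[Section II.2]{Na}, in which
\begin{equation}\label{E:inverse}
[\Rad^{-1}E](x)=\frac{1}{2(2\pi)^{d-1}}\int_{\Sd}[\lambda\ast E](\omega,x\cdot\omega)\,d\omega .
\end{equation}
Here $\lambda\ast$ is the convolution in $p$ with Fourier multiplier $|\xi|^{d-1}$. The kernel $\lambda$ is smooth for $p\neq0$: there it is zero if $d$ is odd and a multiple of $p^{-d}$ if $d$ is even.

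The projections $F=\Rad f$ are supported in $|p|<1$ and satisfy $F(\omega,p)=F(-\omega,-p)$. Since $\Rad u$ solves the wave equation in $(t,p)$, d'Alembert's formula gives $2[\Rad u](t,\omega,p)=F(\omega,p-t)+F(\omega,p+t)$. Hence
\begin{equation}\label{E:exact}
F(\omega,p)=2[\Rad u](2,\omega,p+2),\qquad p>-1 .
\end{equation}
The right side involves $u$ only in the closed exterior $D=\R^{d}\setminus\Omega$, where $u$ is determined by $g$.

\subsection{Reduced data}

From now on, all waves are extended by zero to $t<0$. Fix $\psi\in C^{\infty}(\R)$ equal to $1$ on $[-\delta,\infty)$ and to $0$ on $(-\infty,-2\delta]$. The measurements on $\Gamma$ determine the solution $w$ of
\begin{equation}\label{E:exterior}
\Box w=0\ \text{ in }\R\times D,\qquad
w=\psi(z_{d})g\ \text{ on }\R\times\partial\Omega,\qquad
w=0\ \text{ for }t<0 .
\end{equation}
Following \cite{EHK}, imitate \eqref{E:exact} by setting\footnote{The factor $2$ is missing from the displayed definition of $\tilde F$ in the arXiv version of \cite{EHK}, but it is present in the exact formula and in the algorithm of that paper.}
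\begin{equation}\label{E:Ftilde}
\tilde F(\omega,p)=2[\Rad w](2,\omega,p+2).
\end{equation}
Keep only the upward directions, and fill in the others by symmetry:
\begin{equation}\label{E:G}
G(\omega,p)=
\begin{cases}
\tilde F(\omega,p), & \omega_{d}\geq0,\ |p|\leq1,\\
\tilde F(-\omega,-p), & \omega_{d}<0,\ |p|\leq1,\\
0, & |p|>1 .
\end{cases}
\end{equation}
The reconstructed image is $\tilde f=\Rad^{-1}G$.

We will show that $\tilde F-F$ is smooth on $\Sp\times[-1,\infty)$, where
\[
\Sp=\{\omega\in\Sd\;:\;\omega_{d}>-\delta/2\},
\]
and that $\tilde f-f$ is smooth in $B(0,1)$. Smoothness on a set that contains boundary points is always meant up to those points. The first assertion also shows that \eqref{E:G} makes sense for rough $f$, because $F$ is a continuous function of $\omega$ with values in distributions in $p$.

\section{The wave generated by the missing data}\label{S:expansion}

\subsection{Two classical facts}

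\subsubsection*{(A) The fundamental solution}
Let $\chi_{+}^{\alpha}(\sigma)=\sigma_{+}^{\alpha}/\alpha!$ for $\alpha>-1$, and extend this family of distributions on $\R$ to all real $\alpha$ by $\chi_{+}^{\alpha-1}=(\chi_{+}^{\alpha})'$. For $j\in\mathbb{Z}$ put $q_{j}=\frac12\pi^{(1-d)/2}\chi_{+}^{j+(1-d)/2}$. Then $q_{j}$ is supported in $[0,\infty)$, is of class $C^{k}$ when $j>k+(d-1)/2$, and satisfies
\begin{equation}\label{E:q}
q_{j}'=q_{j-1},\qquad \sigma q_{j-1}'=\Big(j-\frac{d+1}{2}\Big)q_{j-1}.
\end{equation}
For $x\neq0$, let $\Phi_{j}(t,x)$ equal $q_{j}(t^{2}-|x|^{2})$ for $t>0$ and $0$ for $t<|x|$. Then $\Phi_{0}$ is the forward fundamental solution of $\Box$ \cite[Sections 3.2 and 6.2]{H1}, so that
\begin{equation}\label{E:u}
u(t,x)=\partial_{t}\int\Phi_{0}(t,x-y)f(y)\,dy,\qquad x\in D .
\end{equation}
Integrals against $f$ or $q_{j}$ denote the action of these distributions.

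\subsubsection*{(B) The mixed problem}
Let $\mathcal{C}=\{(t,x):t\geq0,\ |x|\leq1+t\}$ and $k\geq2$. If $\phi\in C^{k+d}(\R\times D)$ is supported in $\mathcal{C}$, then the problem
\[
\Box\rho=\phi\ \text{ in }\R\times D,\qquad
\rho=0\ \text{ on }\R\times\partial\Omega,\qquad
\rho=0\ \text{ for }t<0
\]
has exactly one $C^{2}$ solution. This solution belongs to $C^{k}(\R\times D)$ and is supported in $\mathcal{C}$.

This is the standard outcome of the energy method, and it holds for any smooth obstacle in $B(0,1)$. Finite speed of propagation reduces it to a bounded domain. There the regularity theorem \cite[Section 7.2.3]{Ev}, whose compatibility conditions hold trivially, gives $\rho\in H^{k+d+1}_{\mathrm{loc}}\subset C^{k}$.

\subsubsection*{Rough data}
Convolution in $t$ with any $\varphi\in C_{0}^{\infty}(0,\infty)$ turns $\Phi_{j}$ into
\[
\int q_{j}(\sigma)\,\frac{\varphi\big(t-\sqrt{\sigma+|x|^{2}}\big)}{2\sqrt{\sigma+|x|^{2}}}\,d\sigma ,
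\]
a smooth function of $t$ and $x\neq0$. Traces, differentiations under the integral sign and changes in the order of integration are understood after such a convolution, which makes them classical. In particular, \eqref{E:exterior} means that each $\varphi\ast w$ is the classical solution with the smooth boundary values $\psi(z_{d})(\varphi\ast u)$. This determines $w$ uniquely. The Sobolev space solution used in \cite{EHK} has this property, since the problem is uniquely solvable and commutes with time shifts. Finally, like any distributional solution of the wave equation, $w$ is continuous in $t$ with values in distributions on the interior of $D$ \cite[Section 4.4]{H1}. So we may set $t=2$ in \eqref{E:Ftilde}.

\subsection{Expansion in spherical waves}

For $y\in\Omega$ we use polar coordinates $x=y+r\theta$, with $r>0$ and $\theta\in\Sd$. The open convex set $\Omega$ lies strictly on one side of each tangent plane of $\partial\Omega$. Thus the ray from $y$ in the direction $\theta$ meets $\partial\Omega$ once, transversally, at a point
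\[
z(y,\theta)=y+\ell(y,\theta)\theta,\qquad 0<\ell<2 .
\]
The function $\ell$ is smooth by the implicit function theorem, and $D=\{r\geq\ell(y,\theta)\}$. The well observed rays form the open set
\[
W=\{(y,\theta)\in\Omega\times\Sd\;:\;z_{d}(y,\theta)>-\delta\}.
\]
If $y_{d}\geq0$ and $\theta_{d}>-\delta/2$, then $z_{d}>-\ell\delta/2>-\delta$. Therefore
\begin{equation}\label{E:visible}
\Omega_{0}\times\Sp\subset W .
\end{equation}

Call an amplitude $a\in C^{\infty}(D\times\Omega)$ \emph{admissible} if $a(y+r\theta,y)=0$ whenever $(y,\theta)\in W$. For any $a\in C^{\infty}(D\times\Omega)$ define
\[
U_{j}[a](t,x)=\partial_{t}\int a(x,y)\,\Phi_{j}(t,x-y)f(y)\,dy,\qquad x\in D .
\]
By \eqref{E:u}, $u=U_{0}[1]$. Each $U_{j}[a]$ is supported in $\mathcal{C}$. Since $f$ has finite order, for any given $k$ we have $U_{j}[a]\in C^{k}(\R\times D)$ for all $a$ once $j$ is large enough. Below, $\Delta$ and $r\partial_{r}=(x-y)\cdot\nabla$ act in $x$.

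\begin{lemma}\label{L:box}
$\Box\,U_{j}[a]=4U_{j-1}[r\partial_{r}a+ja]-U_{j}[\Delta a]$.
\end{lemma}

\begin{proof}
Let $\sigma=t^{2}-|x-y|^{2}$ and $t>0$. The chain rule and \eqref{E:q} give
\[
\nabla q_{j}(\sigma)=-2(x-y)q_{j-1}(\sigma),\qquad
\Box q_{j}(\sigma)=4\sigma q_{j-1}'(\sigma)+2(d+1)q_{j-1}(\sigma)=4jq_{j-1}(\sigma).
\]
Hence $\Box(a\Phi_{j})=4(r\partial_{r}a+ja)\Phi_{j-1}-(\Delta a)\Phi_{j}$. Integrate against $f$ and apply $\partial_{t}$.
\end{proof}

\begin{theorem}\label{T:expansion}
There are admissible amplitudes $a_{0},a_{1},\dots$ with the following property. For every $k\geq2$ there exist $N$ and $\rho\in C^{k}(\R\times D)$, supported in $\mathcal{C}$, such that
\begin{equation}\label{E:expansion}
u-w=\sum_{j=0}^{N}U_{j}[a_{j}]+\rho\qquad\text{in }\R\times D .
\end{equation}
\end{theorem}

\begin{proof}
For $x=y+r\theta\in D$ put
\[
a_{0}(x,y)=1-\psi\big(z_{d}(y,\theta)\big),\qquad
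a_{j}(x,y)=\frac{1}{4r^{j}}\int_{\ell(y,\theta)}^{r}\tau^{j-1}(\Delta a_{j-1})(y+\tau\theta,y)\,d\tau,\quad j\geq1 .
\]
These functions are smooth on $D\times\Omega$, and $a_{0}$ is admissible by the choice of $\psi$. If $a_{j-1}$ is admissible, so is $\Delta a_{j-1}$, because $W$ is open. Then so is $a_{j}$, because the integral runs along a single ray.

By construction, $r\partial_{r}a_{0}=0$ and $4(r\partial_{r}a_{j}+ja_{j})=\Delta a_{j-1}$. When Lemma~\ref{L:box} is applied to $V=\sum_{j=0}^{N}U_{j}[a_{j}]$, the sum therefore telescopes:
\[
\Box V=-U_{N}[\Delta a_{N}].
\]
For $x\in\partial\Omega$ we have $a_{0}=1-\psi(x_{d})$ and $a_{j}=0$ for $j\geq1$, so $V=(1-\psi)g$ on $\R\times\partial\Omega$. Take $N$ so large that $\phi=U_{N}[\Delta a_{N}]$ is of class $C^{k+d}$, and let $\rho$ be given by (B). Then $u-V-\rho$ solves \eqref{E:exterior}, and by uniqueness it equals $w$.
\end{proof}

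\section{The Radon transform of the error and its inversion}\label{S:Radon}

The hyperplanes $x\cdot\omega=p$ with $p\geq1$ lie in $D$, so we can integrate \eqref{E:expansion} over them term by term.

\begin{prop}\label{T:term}
If $a$ is admissible, then $\Rad U_{j}[a]$ is smooth on $\R\times\Sp\times[1,\infty)$ for every $j$.
\end{prop}

\begin{proof}
We have $\Rad U_{j}[a]=\partial_{t}\int K(t,y,\omega,p)f(y)\,dy$, where
\[
K(t,y,\omega,p)=\int_{x\cdot\omega=p}a(x,y)\,\Phi_{j}(t,x-y)\,dS(x).
\]
By \eqref{E:visible}, it suffices to show that $K$ is smooth for $t\in\R$, $(y,\omega)\in W$ and $p\geq1$.

Let $b=p-y\cdot\omega>0$ be the distance from $y$ to the hyperplane. Write the points of the hyperplane as $x=y+b\omega+\sqrt{\sigma}\,\eta$, where $\sigma>0$ and $\eta$ is a unit vector orthogonal to $\omega$. Then $|x-y|^{2}=b^{2}+\sigma$ and $dS=\frac12\sigma^{(d-3)/2}\,d\sigma\,d\eta$. (For $d=2$, $d\eta$ is the counting measure on two points.) Hence $K=0$ for $t<b$, while for $t>0$
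\begin{equation}\label{E:convolution}
K=(q_{j}\ast A)(t^{2}-b^{2}),\qquad
A(\sigma)=\frac12\,\sigma^{(d-3)/2}\int_{\Sd\cap\,\omega^{\perp}}a\big(y+b\omega+\sqrt{\sigma}\,\eta,\,y\big)\,d\eta ,
\end{equation}
with $A(\sigma)=0$ for $\sigma\leq0$.

For small $\sigma$, the direction of $x-y$ is close to $\omega$. Since $W$ is open and $a$ is admissible, $A$ vanishes near $\sigma=0$, locally uniformly in $(y,\omega,p)$. Thus $A$ is jointly smooth in $\sigma\in\R$ and $(y,\omega,p)$. Both factors of the convolution in \eqref{E:convolution} are supported in $[0,\infty)$, so it is well defined, and all its derivatives can be placed on $A$. Therefore $K$ is smooth.
\end{proof}

\begin{theorem}\label{T:main}
Let $f\in H^{s}(\R^{d})$, $s\in\R$, be supported in $\Omega_{0}$, and let $u$ and $w$ solve \eqref{E:wave} and \eqref{E:exterior}. Then $\Rad(u-w)$ is smooth on $\R\times\Sp\times[1,\infty)$. In particular, $[\Rad(u-w)](2,\cdot)$ has empty wave front set over $\Sp\times(1,3)$, and $\tilde F-F$ is smooth on $\Sp\times[-1,\infty)$.
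\end{theorem}

\begin{proof}
Apply $\Rad$ to \eqref{E:expansion}. The terms of the sum become smooth by Proposition~\ref{T:term}. The function $\Rad\rho$ is of class $C^{k}$, because $\rho$ is of class $C^{k}$ and is supported in $\mathcal{C}$. As $k$ is arbitrary, $\Rad(u-w)$ is smooth. Now set $t=2$ and use \eqref{E:exact} and \eqref{E:Ftilde}.
\end{proof}

The error $E=G-F$ may jump across the equator $\omega_{d}=0$. This does no harm, since differentiating \eqref{E:inverse} in $x$ produces no derivatives in $\omega$.

\begin{prop}\label{T:final}
The reconstruction error $\kappa=\tilde f-f=\Rad^{-1}E$ belongs to $C^{\infty}(B(0,1))$.
\end{prop}

\begin{proof}
The closed upper hemisphere is a compact subset of $\Sp$. By Theorem~\ref{T:main} and the symmetry of $F$, every derivative $\partial_{p}^{m}E$ is therefore bounded on $\Sd\times(-1,1)$, and $E$ is a bounded function that vanishes for $|p|>1$.

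Fix $0<\beta<1$, and take $\zeta\in C_{0}^{\infty}(-1,1)$ equal to $1$ near $[-\beta,\beta]$. For $|p|\leq\beta$,
\[
\partial_{p}^{m}(\lambda\ast E)=\lambda\ast\partial_{p}^{m}(\zeta E)+\lambda^{(m)}\ast\big((1-\zeta)E\big).
\]
The first term is bounded uniformly in $\omega$, because the functions $\zeta E(\omega,\cdot)$ form a bounded set in $C_{0}^{\infty}(\R)$. So is the second, because it involves $\lambda$ only on a compact set away from the origin. We may thus differentiate \eqref{E:inverse} under the integral sign any number of times:
\[
\partial_{x}^{\alpha}\kappa(x)=\frac{1}{2(2\pi)^{d-1}}\int_{\Sd}\omega^{\alpha}\,\big[\partial_{p}^{|\alpha|}(\lambda\ast E)\big](\omega,x\cdot\omega)\,d\omega,\qquad|x|<\beta .
\]
Since $\beta<1$ is arbitrary, $\kappa$ is smooth in $B(0,1)$.
\end{proof}

\end{document}
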